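\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{fac}[teo]{}
\newtheorem{Def}[teo]{Definition}
\newtheorem{nota}[teo]{Notation}
\newtheorem{ex}[teo]{Example}
\newtheorem{tabla}[teo]{Table}
\newtheorem{rem}[teo]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\newcommand{\sHom}{\underline{\Hom}}

\begin{document}

\title{CHERN CLASSES OF VECTOR BUNDLES WITHOUT INTERMEDIATE COHOMOLOGY ON FANO 3-FOLDS OF INDEX TWO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

On a projective space, a vector bundle without intermediate cohomology is a sum of line bundles (Horrocks \cite{Ho}). On a smooth quadric only the twists of the spinor bundles have to be added (Kn\"orrer \cite{Kn}). On most other arithmetically Cohen-Macaulay varieties the indecomposable bundles of this kind form families of arbitrarily large dimension (see \cite{FP}). The natural problem is then to find their numerical invariants.

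We consider this problem for the Fano threefolds $V_d$ of index two, Picard number one and degree $d=3,4,5$. Arrondo and Costa \cite{AC} settled it in rank two. In rank $r\ge3$ they found the Chern classes under a hypothesis $(\star)$: the bundle $F$ has no trivial summand, $h^0(F(-1))=0$, $h^0(F)\ge r$, and some $r-1$ sections are dependent in codimension two \cite[Theorem 4.9]{AC}. They also asked which of these classes belong to indecomposable bundles \cite[Remark 4.8]{AC}.

Faenzi \cite{Fa} later gave resolutions for the bundles without intermediate cohomology on $V_5$, and classified the semistable ones up to rank three. Stable Ulrich bundles (the case $c_1=r$) were constructed in every rank $r\ge2$ in \cite{CH,LMS,CKL,LP}, and for all $d$ at once in \cite{CFK}. For $d\le4$, every numerical class of the Kuznetsov component contains Bridgeland semistable objects \cite{LLPZ}, but these are a priori only complexes.

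\vspace{4mm}

Here we remove $(\star)$ and solve the problem in every rank, on every $V_d$. We prove that a bundle without intermediate cohomology has the Hilbert function, hence the Chern classes, of a direct sum of line bundles and twists of seven explicit bundles of rank two or three (Theorem~\ref{all}). We then determine exactly which Hilbert functions belong to stable bundles (Theorem~\ref{stable}) and which to indecomposable bundles (Theorems~\ref{ind45} and~\ref{ind3}). In particular, the invariants listed by Arrondo and Costa are those of an indecomposable bundle without intermediate cohomology if and only if $dc_1(r-c_1)\le r^2+1$.

The main tool is the restriction to the generic curve section. This curve has genus one, and its only line bundles are the powers of $\OO(1)$. The use of Atiyah's classification to study Cohen-Macaulay modules over elliptic cones goes back to Kahn \cite{Kah}, and their Betti numbers were computed by Pavlov \cite{Pa}. We also use the Grauert-M\"ulich method. The induction on Farey fractions in section 5 is of the kind used in \cite{LLPZ}, and the deformation step there is modelled on \cite{CH}.

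\vspace{4mm}

Section 2 collects known facts, and section 3 studies the generic curve section. Sections 4, 5 and 6 treat arbitrary, stable and indecomposable bundles, in this order.

\section{Generalities}

We work over $\CC$. Throughout, $X=V_d\subset\PP^{d+1}$ is a smooth cubic ($d=3$), a smooth intersection of two quadrics ($d=4$) or a smooth threefold linear section of $G(1,4)$ ($d=5$). Thus $\mathrm{Pic}\,X=\ZZ H$ and $K_X=-2H$.

\begin{nota}
Chern classes are written as integers, in terms of the classes of a hyperplane section, a line and a point. The slope is $\mu=c_1/\rk$, and (semi)stability always refers to it. We put
\[ p=1+(d-2)t+t^2,\qquad s_n=p+(n-1)dt,\qquad q(a,b)=a^2-(d-2)ab+b^2. \]
\end{nota}

\begin{Def}
A vector bundle $F$ on $X$ is {\em ACM} if it has no intermediate cohomology, that is, $H^1_*(F)=H^2_*(F)=0$. It is {\em reduced} if it is ACM and has no summand of rank one. We set
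\[ h_F=(1-t)^4\sum_n h^0(F(n))\,t^n. \]
\end{Def}

\begin{fac}\label{hpol}
A torsion-free sheaf with $H^1_*=H^2_*=0$ is locally free. If $F$ is ACM and $D$ is a smooth curve section, then $H^0_*(F)\to H^0_*(F_D)$ is onto and $h_F=(1-t)^2\sum h^0(F_D(n))t^n$. We use this last formula to define $h_E$ for any bundle $E$ on $D$. The Laurent polynomial $h_F$ has non-negative coefficients, and
\begin{equation}\label{ch}
h_{\OO}=p,\quad h_{F(-1)}=th_F,\quad h_{F^*}(t)=t^2h_F(t^{-1}),\quad
ch(F)=\frac{h_F(e^{-H})}{p(e^{-H})}.
\end{equation}
For the last identity, note that both sides are linear in the Hilbert polynomial and agree on line bundles. In particular the rank of $F$ is $h_F(1)/d$ and its slope is $\mu(h_F):=1-h_F'(1)/h_F(1)$.
\end{fac}

\begin{fac}\label{type}
An ACM bundle $F$ has {\em type} $(a,b)$ if $h_F=d(a+bt)$. By (\ref{ch}), this holds for some $a,b$ exactly when $H^0(F(-1))=H^0(F^*)=0$, and then
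\begin{equation}\label{AC}
r=a+b,\quad c_1=a,\quad c_2=r+d\binom{c_1}2,\quad c_3=(r-2)c_1+d\binom{c_1}3 .
\end{equation}
These are the formulas of \cite[Theorem 4.9]{AC}. If $G$ has type $(a',b')$, Riemann-Roch gives
\begin{equation}\label{euler}
\chi(F,G)=(d-2)ba'-aa'-bb',\qquad \chi(F,F)=-q(a,b).
\end{equation}
If moreover $F$ and $G$ are semistable, then $\Ext^3(F,G)=\Hom(G,F(-2))^*=0$. Hence $\Ext^1(F,G)\ne0$ as soon as $\chi(F,G)<\dim\Hom(F,G)$.

Bundles of type $(r,0)$ are called {\em Ulrich}. Stable Ulrich bundles exist for all $r\ge2$ \cite[Theorem 1.1]{CFK}.
\end{fac}

\begin{fac}\label{Ku}
If $F$ has type $(a,b)$, then $F(-1)$ lies in $\langle\OO,\OO(1)\rangle^\perp\subset D^b(X)$. For $d=4$ this is the derived category of a curve of genus two \cite{BO}. For $d=5$ it is the derived category of the Kronecker quiver with three arrows (\cite{Or}, see also \cite{Fa}). An indecomposable representation $N$ of a quiver has $\chi(N,N)\le1$ \cite{Kac}. Since $q\ge0$ for $d=3,4$, an indecomposable bundle of type $(a,b)$ satisfies $q(a,b)\ge-1$ for every $d$.
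\end{fac}

\begin{fac}\label{syz}
For $F$ reduced, minimal generators of $H^0_*(F)$ give a sequence $0\to\Omega F\to P\to F\to0$, where $P$ is a sum of line bundles and $\Omega F$ is reduced. Write $\sHom$ for morphisms modulo those which factor through a sum of line bundles.

The coordinate ring of $X$ is Gorenstein. Therefore $\Omega$ is an autoequivalence of the resulting stable category, with inverse $F\mapsto(\Omega F^*)^*$, and $\Ext^i(F,G)=\sHom(\Omega^iF,G)$ for $i=1,2$ (see \cite{Bu}). In particular $\Omega$ preserves indecomposability. The same is true of syzygies over the coordinate ring of a curve section.

We put $\sigma F=(\Omega^{-1}F)(-1)$. Then $\sigma$ preserves $\Ext^1$, $(\sigma F)^*=\sigma^{-1}F^*$, and $h_{\sigma F}\equiv-th_F$ modulo $p$. Serre duality takes the form
\begin{equation}\label{AR}
\Ext^1(F,G)^*=\sHom(\sigma^{-2}G,F),\qquad \Ext^2(F,G)^*=\sHom(\sigma^{-1}G(1),F).
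\end{equation}
For $d=3$ one has $\Omega^2F=F(-3)$ \cite{Ei}, that is, $\sigma^2F=F(1)$.
\end{fac}

\begin{fac}\label{lines}
The Hilbert scheme of lines of $X$ is a smooth projective surface. A complete curve in it sweeps out an ample divisor, so every line meets some other line. A line $L$ defines an indecomposable ACM bundle $S_L\cong S_L^*$ with
\[ 0\to\OO\to S_L\to I_L\to0 \]
\cite[Example 3.1]{AC}, and $h_{S_L}=s_2$. Tensoring this sequence with twists of an ACM bundle $G$ gives
\begin{align}
\Ext^1(S_L,G)&=\mathrm{coker}\big(H^0(G)\to H^0(G_L)\big),\label{L1}\\
\Ext^1(\sigma^{-1}S_L,G)&=\Ext^2(S_L,G(-1))=H^1(G_L(-1)),\label{L2}
\end{align}
where the last equality requires $H^3(G(-1))=0$.
\end{fac}

\section{Restriction to the generic curve section}

Let $\mathbb G$ be the Grassmannian of pencils of hyperplanes and $\mathcal C\subset X\times\mathbb G$ the universal curve section. Let $\Gamma$ be the generic fibre of $\mathcal C\to\mathbb G$. It is a smooth curve of genus one over $K=\CC(\mathbb G)$. As $\mathcal C\to X$ is a Grassmann bundle, $\mathrm{Pic}\,\mathcal C$ is generated by $H$ and the Pl\"ucker class. Hence
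\[ \mathrm{Pic}\,\Gamma=\ZZ H. \]
So a bundle $E$ on $\Gamma$ has an integer $c_1=\deg E/d$, and we again put $\mu=c_1/\rk$.

By Serre duality, $E$ is the direct sum of its Harder-Narasimhan factors. Semistability is preserved by field extensions and tensor products. The {\em slopes} of a bundle $F$ on $X$ will be the slopes $\mu_1>\dots>\mu_s$ of the factors of $F_\Gamma$. If $s=1$ we call $F$ {\em $\Gamma$-semistable}; it is then semistable.

\begin{rem}\label{minus}
A subsheaf $E$ of a trivial bundle on $\Gamma$ with $c_1(E)=-1$ and $H^0(E)=0$ is stable. Indeed, a non-zero subsheaf of $E$ with $c_1\ge0$ would be trivial, so all of them have $c_1\le-1$.
\end{rem}

\begin{Def}
The {\em elementary polynomials} are the following, for $i\in\ZZ$:
\begin{itemize}
\item[] first kind: $dt^i(a+bt)$, with integers $a\ge1$, $b\ge0$, $a+b\ge2$;
\item[] second kind: $t^is_n$, with $n\ge2$.
\end{itemize}
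\end{Def}

\begin{lem}\label{HN}
Let $F$ be reduced and let $E$ be a Harder-Narasimhan factor of $F_\Gamma$.
\begin{itemize}
\item[i)] No $\OO(k)$ is a summand of $E$, even over $\overline K$.
\item[ii)] If $\mu(E)\notin\ZZ$, then $h_E$ is elementary of the first kind.
\item[iii)] If $\mu(E)=0$ and $m=h^0(E)$, then
\[ h_E=s_{n_1}+\dots+s_{n_m}+\sum_W \rk(W)\,dt, \]
where $n_i\ge2$, $W$ runs over the non-trivial Jordan-H\"older factors of $E$ over $K$, and $\rk W\ge2$. Moreover, $m>0$ if and only if $\OO$ is a Jordan-H\"older factor.
\end{itemize}
\end{lem}

\begin{proof}
The pairing $H^0(F^*(k))\otimes H^0(F(-k))\to\CC$ is zero because $F$ is reduced. Sections on $\Gamma$ lift to $X_K$, so the corresponding pairing for $E$ is also zero. This gives i).

If $0<\mu(E)<1$, then $h^0(E(n))=\max(0,\chi(E(n)))$. Thus $h_E=d(a+bt)$ with $a=c_1(E)$ and $a+b=\rk E$, which gives ii).

In iii), each $W$ has no cohomology, and $\rk W\ge2$ because $\mathrm{Pic}\,\Gamma=\ZZ H$. Let $n$ be the multiplicity of $\OO$ as a factor of $E$. If $n>0$, the section of the first trivial factor lifts to $E$, so $m>0$. We have $h^0(E^*)=h^1(E)=m$. The natural maps $\OO^m\to E$ and $E\to\OO^m$ are respectively injective and surjective, and their composite is zero. Hence $n\ge2m$. Since $h_E=mp+(\rk E-m)dt$, it is enough to write $n=n_1+\dots+n_m$ with $n_i\ge2$.
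\end{proof}

In particular, Ulrich bundles and reduced bundles of rank at most three are $\Gamma$-semistable.

We also denote by $\sigma$ the increasing homeomorphism of $\mathbb R$ which commutes with integer translations and satisfies
\[ \sigma^{-1}(\mu)=\begin{cases}
\dfrac{(d-1)\mu-1}{d-1-d(d-2)\mu}&\text{for } 0\le\mu\le\frac1{d-1},\\[3mm]
\dfrac{(d-1)\mu-1}{d\mu-1}&\text{for }\frac1{d-1}\le\mu\le1.\end{cases} \]
Note that $\sigma(0)=\frac1{d-1}$ and that $\sigma^{-1}(\mu)+1>\mu$ for all $\mu$.

\begin{lem}\label{slopes}
If a reduced bundle $F$ has slopes $\mu_i$, then $\sigma F$ has slopes $\sigma(\mu_i)$.
\end{lem}

\begin{proof}
We prove the equivalent statement for $\sigma^{-1}F=\Omega F(1)$. Minimal generators of $H^0_*(F)$ restrict to minimal generators of $H^0_*(F_\Gamma)$. So it suffices to treat an indecomposable summand $E\ne\OO$ of $F_\Gamma$ over $\overline K$, with $0\le\mu(E)<1$.

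By \cite{At}, $\epsilon=h^1(E)$ is zero unless $E$ is an iterated extension of copies of $\OO$, in which case $\epsilon=1$. Thus $h_E=\epsilon p+a+bt$ with $\mu(E)=a/(a+b)$. The module $H^0_*(E)$ has $a+\epsilon$ generators in degree $0$, some number $n$ in degree $1$, and no others. This follows from $1$-regularity if $\epsilon=0$, and from the filtration by copies of $\OO$ if $\epsilon=1$.

The syzygy bundle $N$ of $E$ is indecomposable, hence semistable. With $\delta=b-(d-2)a$ we get
\[ h_{N(1)}=(n-\delta)+(a+(d-2)n)t+nt^2. \]
The outer coefficients are $h^0(N(1))$ and $h^1(N(1))$. If $\delta=0$, then $N(1)$ has slope zero. Otherwise one of them vanishes, so $n=\max(\delta,0)$. The slope of $N(1)$ is then $-\delta/(a+(d-1)\delta)$ for $\delta>0$, and $-\delta/(a-\delta)$ for $\delta<0$. In all cases it equals $\sigma^{-1}(\mu(E))$.
\end{proof}

Together with (\ref{AR}), this gives, for $F$ and $G$ reduced and $\Gamma$-semistable,
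\begin{equation}\label{ext2}
\Ext^2(F,G)=0\quad\text{if }\mu(F)<\sigma^{-1}(\mu(G))+1 .
\end{equation}
The condition holds in particular when $\mu(F)\le\mu(G)$.

\begin{lem}\label{GM}
Let $F$ be reduced, and assume $\mu_i-\mu_{i+1}>\frac1{d-1}$. Then there is an exact sequence $0\to F'\to F\to F''\to0$ of reduced bundles such that $F'_\Gamma$ is the $i$-th step of the Harder-Narasimhan filtration. It splits if in addition $\mu_i>\sigma^2(\mu_{i+1})$.
\end{lem}

\begin{proof}
Let $E'\subset F_\Gamma$ be that step. The relative tangent bundle of $\mathcal C\to X$ restricts on $\Gamma$ to $M^{\oplus2}$, where $M$ is the kernel of $H^0(\OO_\Gamma(1))\otimes\OO\to\OO_\Gamma(1)$. By Remark~\ref{minus}, $M$ is stable of slope $-\frac1{d-1}$. Hence $\Hom(M\otimes E',F_\Gamma/E')=0$.

So the rational map from $\mathcal C$ to the Grassmann bundle of $F$ defined by $E'$ has zero differential along the fibres of $\mathcal C\to X$, and it factors through $X$ (compare \cite[3.1]{HL}). This gives $F'\subset F$ with $F'_\Gamma=E'$ and with torsion-free quotient $F''$.

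Let $D\subset Y$ be general curve and surface sections. The sequence splits on $D$, so $H^0_*(F'')\to H^0_*(F''_D)$ is onto. Then the equation of $D$ acts injectively on $H^1_*(F''_Y)$, and this module is zero by Serre vanishing. In the same way $H^2_*(F'')=0$. By Nakayama's lemma $H^0_*(F'')\to H^0_*(F''_Y)$ is onto, whence $H^1_*(F'')=0$. Thus $F''$ is an ACM bundle. The same argument applies to the quotient $F'^*$ of $F^*$. Both $F'$ and $F''$ are reduced by Lemma~\ref{HN}~i).

Finally, if $\mu_i>\sigma^2(\mu_{i+1})$, then $\Hom(\sigma^{-2}F',F'')=0$ by Lemma~\ref{slopes}. So $\Ext^1(F'',F')=0$ by (\ref{AR}).
\end{proof}

\section{Arbitrary vector bundles without intermediate cohomology}

We begin with a way of building indecomposable bundles and with the examples needed later. We call an ordered pair $(F,G)$ {\em good} if $\Ext^1(F,G)\ne0$.

\begin{lem}\label{glue}
Let $G_1,\dots,G_s$ be reduced $\Gamma$-semistable bundles with non-increasing slopes.
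\begin{itemize}
\item[i)] If all pairs $(G_{j+1},G_j)$ are good, there is a filtered ACM bundle $0=F_0\subset\dots\subset F_s=F$ with $F_j/F_{j-1}=G_j$ in which no extension $F_{j+1}/F_{j-1}$ splits.
\item[ii)] Any such $F$ is indecomposable, provided that the $G_j$ are indecomposable and every non-zero map $G_i\to G_j$ with $i<j$ is an isomorphism.
\end{itemize}
\end{lem}

\begin{proof}
By (\ref{ext2}), the map $\Ext^1(G_{j+1},F_j)\to\Ext^1(G_{j+1},G_j)$ is onto. This gives i) by induction.

For ii), suppose a map $G_1\to F$ lands in $F_j$ but not in $F_{j-1}$, with $j>1$. It induces an isomorphism $G_1\to G_j$ and so splits $F_j/F_{j-2}$, a contradiction. By induction, every endomorphism of $F$ preserves the filtration. An idempotent acts on each $G_j$ as $0$ or $1$. It acts in the same way on consecutive factors, since their extension does not split. So it is $0$ or $1$.
\end{proof}

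\begin{ex}\label{Bk}
Put $B_k(L)=\sigma^kS_L$. It is $\Gamma$-semistable of slope $\lambda_k:=\sigma^k(0)$, and $B_{-k}(L)=B_k(L)^*$. The congruence in \ref{syz} shows that $B_1(L)$ has type $(1,d-2)$, so it is stable. The pairs
\[ (B_k(L),B_k(L')),\qquad (B_k(L),B_{k+1}(L'')),\qquad (B_k(L),B_{k+2}(L)) \]
are good for every line $L'$ and every line $L''\ne L$ meeting $L$. The first is good by (\ref{L1}) and the third by (\ref{AR}). The second is good by (\ref{L2}), because $S_{L''}$ restricts to $\OO_L(1)\oplus\OO_L(-1)$.
\end{ex}

\begin{ex}\label{A}
Let $L_0,L'$ be disjoint lines on a smooth hyperplane section $Y$, and let $\VV=\OO_Y(H+L'-L_0)$. By Riemann-Roch and duality, $\VV(-1)$ and $\VV(-2)$ have no cohomology. So $\VV$ is an Ulrich line bundle on $Y$: we have $H^1_*(\VV)=0$, and $H^0_*(\VV)$ is generated by $d$ sections of degree zero. The sequence
\begin{equation}\label{defA}
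0\to A^*\to H^0(\VV)\otimes\OO\to\VV\to0
\end{equation}
therefore defines an ACM bundle $A$ of type $(1,d-1)$. It is stable and $\Gamma$-semistable by Remark~\ref{minus}.

Since $\VV\cdot L_0=2$, the bundle $A^*_{L_0}$ has a quotient of rank $d-1$ and degree $-2$. So $A_{L_0}$ has a quotient $\OO_{L_0}(-1)$, and $(B_{-1}(L_0),A)$ is good by (\ref{L2}).
\end{ex}

\begin{ex}\label{T}
Given $m\ge1$, $u\ge0$ and disjoint lines $L_1,L_2$, we construct an indecomposable $\Gamma$-semistable ACM bundle $T=T_{m,u}$ with
\[ h_T=ms_2+udt. \]
Embed $Z=\mathrm{Spec}\,\CC[\varepsilon]/(\varepsilon^m)$ in the surface of lines, with support $[L_1]$, and let $\mathcal L\subset X\times Z$ be the corresponding family. Serre's construction gives a bundle $\mathcal S$ on $X\times Z$ with $0\to\OO\to\mathcal S\to I_{\mathcal L}\to0$. Its direct image $N_m$ on $X$ is filtered by $m$ copies of $S_{L_1}$.

The two-step subquotients are $\mathcal S/\varepsilon^2\mathcal S$. They do not split, because $h^0(S_{L_1})=1$ and $\mathcal L$ is not constant modulo $\varepsilon^2$. The inclusion $I_{\mathcal L}\subset\OO_{X\times Z}$ gives $m$ independent maps $N_m\to\OO$. They span $H^0(N_m^*)$ and vanish on $H^0(N_m)$.

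Continue the filtration as in Lemma~\ref{glue}~i), with $u$ further factors $S_{L_2},S_{L_1},S_{L_2},\dots$, and call the result $N=N_{m+u}$. Let $e_j\in H^0(N_j)$ lift the section of the $j$-th factor. Let $\phi_j:N/N_{j-1}\to\OO$ extend the non-zero map from that factor to $\OO$. These are bases of $H^0(N)$ and $H^0(N^*)$, and $\phi_i(e_j)=0$ if $j\le i$ or $j\le m$.

We claim that $\phi_{j-1}(e_j)\ne0$ for $j>m$. Write $0\to S_L\to N'\to S_{L'}\to0$ for $N'=N_j/N_{j-2}$. Then $\phi_{j-1}$ induces a map $S_{L'}\to\OO_L$. If it kills the section, it factors through $\Hom(I_{L'},\OO_L)=\CC$. Subtracting a multiple of $\phi_j$, we then get a map $N'\to I_L$ extending $S_L\to I_L$. It lifts to $N'\to S_L$, as $\Ext^1(N',\OO)=0$. The restriction of this lift to $S_L$ is not nilpotent, so it is an automorphism. Thus $N'$ splits, a contradiction.

The pairing between $H^0(N^*)$ and $H^0(N)$ therefore has rank $u$. Since $N$ is semistable, $N=T\oplus\OO^u$ with $T$ reduced, and $h_T$ is as stated. By the horseshoe lemma, the sum of $\sigma^{-1}T$ and some line bundles is filtered by the stable bundles $B_{-1}(L_i)$, with non-split consecutive extensions. By Lemma~\ref{glue}~ii) it is indecomposable, and so is $T$.

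Let $G$ be reduced and $\Gamma$-semistable. From (\ref{ext2}) we obtain:
\begin{itemize}
\item[] if $\mu(G)\ge0$ and $(S_L,G)$ is good for the first factor $S_L$ of $N$, then $(T,G)$ is good;
\item[] if $\mu(G)\le0$ and $(G,S_L)$ is good for the last factor $S_L$ of $N$, then $(G,T)$ is good.
\end{itemize}
\end{ex}

\begin{tabla}\label{tabla}
The following bundles are reduced. Here $S_C$ and $F_{3,1}$ are obtained by Serre's construction from a conic and a twisted cubic \cite[Examples 3.2 and 4.2]{AC}.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline $r$&$(c_1,c_2,c_3)$&$h_F$&$F$\\ \hline\hline
2&$(0,1,0)$&$s_2$&$S_L$\\ \hline
2&$(1,2,0)$&$d(1+t)$&$S_C(1)$\\ \hline
2&$(2,d+2,0)$&$2d$&Ulrich\\ \hline
3&$(0,2,0)$&$s_3$&$T_{1,1}$\\ \hline
3&$(1,3,1)$&$d(1+2t)$&$F_{3,1}$\\ \hline
3&$(2,d+3,2)$&$d(2+t)$&$F_{3,1}^*(1)$\\ \hline
3&$(3,3d+3,d+3)$&$3d$&Ulrich\\ \hline
\end{tabular}
\end{center}
\end{tabla}

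\begin{teo}\label{all}
For a Laurent polynomial $h$, the following are equivalent:
\begin{itemize}
\item[i)] $h=h_F$ for a vector bundle $F$ on $V_d$ without intermediate cohomology and without summands of rank one;
\item[ii)] $h$ is a sum of elementary polynomials;
\item[iii)] $h=h_F$ for a direct sum $F$ of twists of bundles of Table~\ref{tabla}.
\end{itemize}
Consequently, the Chern characters of all vector bundles without intermediate cohomology on $V_d$ are exactly the classes $h(e^{-H})/p(e^{-H})$, where $h$ is a sum of elementary polynomials and polynomials $t^ip$.
\end{teo}

\begin{proof}
Lemma~\ref{HN} shows that i) implies ii), and clearly iii) implies i). By repeatedly subtracting monomials $2dt^j$, any elementary polynomial is brought, up to a power of $t$, to an entry of the table or to $2d(1+t)$. So ii) implies iii). The last assertion follows from (\ref{ch}).
\end{proof}

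\section{Stable vector bundles without intermediate cohomology}

\begin{teo}\label{stable}
Let $r\ge2$ and $0<c_1\le r$. There is a stable rank-$r$ vector bundle on $V_d$ without intermediate cohomology and with Chern classes $c_1,c_2,c_3$ if and only if
\begin{itemize}
\item[i)] $c_2$ and $c_3$ are given by (\ref{AC});
\item[ii)] $dc_1(r-c_1)\le r^2+1$;
\item[iii)] if $d=4$ and $r=2c_1$, then $r=2$.
\end{itemize}
\end{teo}

\begin{proof}
Put $(a,b)=(c_1,r-c_1)$, so that ii) reads $q(a,b)\ge-1$. For $F$ stable we have $H^0(F(-1))=H^0(F^*)=0$, as observed in \cite{LMS}. So i) and ii) follow from \ref{type} and \ref{Ku}.

Let $d=4$ and $a=b$. Then $F(-1)$ corresponds, up to shift, to a simple sheaf of rank zero on the curve of genus two, that is, to a point. The numerical class of a point is primitive, while $ch(F(-1))=a\cdot ch(S_C)$. Hence $a=1$.

For the converse we may assume $a\ge b\ge1$. Indeed, the Ulrich case is known, and $F\mapsto F^*(1)$ exchanges $a$ and $b$. We call {\em blocks} the stable Ulrich bundles, the bundle $F_{3,1}^*(1)$, and one bundle of type $(1,1)$, which for $d=3$ we take to be $B_1(L)$. They are stable and $\Gamma$-semistable.

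We have $\Ext^2(F,G)=0$ for any two blocks. This follows from (\ref{ext2}), unless $d=3$, $G=B_1(L)$ and $F$ is Ulrich. In that case it follows from (\ref{AR}), since $\Hom(S_L(1),F)=0$.

\vspace{4mm}
\noindent{\em Case A: $\gcd(a,b)=1$.} We show by induction on $r$ that there is a stable bundle of type $(a,b)$ which is an iterated extension of blocks. For $r\le3$ we take a block. For $r\ge4$ we take a non-split extension
\[ 0\to F_1\to F\to F_2\to0 \]
of stable bundles chosen as follows.

If $b=1$, we use blocks $F_1,F_2$ of types $(1,1)$ and $(a-1,0)$. Then $\chi(F_2,F_1)=1-a<0$.

If $b\ge2$, write $(a,b)=(a_1,b_1)+(a_2,b_2)$ with $a_i\ge b_i\ge1$ and $a_2b_1-a_1b_2=1$. Put $q_i=q(a_i,b_i)$ and $n=a_1a_2+b_1b_2-(d-2)a_1b_2$. Direct computation gives
\[ na_2=a_1q_2+b_2,\qquad q_1q_2=n^2-(d-2)n+1. \]
We check that $q_2\ge0$ and $q_1\ge-1$, which is clear for $d\le4$. For $d=5$ let $g(x)=x^2-3x+1$. From $g(a/b)\ge-1/b^2>-1$ we get $a/b>2$. Now $g'\ge1$ on $[2,\infty)$, and $a_2/b_2-a/b=1/(bb_2)>1/b^2$. So $q_2>0$, and $q_1\ge-1$ because $n^2-3n+1\ge-1$. By induction we obtain $F_i$ of type $(a_i,b_i)$, and $\chi(F_2,F_1)=-n<0$.

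In both situations, no fraction with denominator less than $r$ lies in $[\mu(F),\mu(F_2))$. Suppose $F$ is not stable. It then has a saturated stable subsheaf $G$ of smaller rank with $\mu(G)\ge\mu(F)>\mu(F_1)$. The map $G\to F_2$ is non-zero, which forces $\mu(G)=\mu(F_2)$. As $G$ is reflexive, this map is an isomorphism. So the extension splits, a contradiction.

\vspace{4mm}
\noindent{\em Case B: $\gcd(a,b)=n\ge2$.} Now $q(a,b)>0$. Case A gives a stable bundle $G$ of type $(a/n,b/n)$ with $\Ext^2(G,G)=0$ and $\chi(G,G)<0$. An open set of a Quot scheme provides a smooth irreducible family of semistable bundles of type $(a,b)$ which contains $G^n$ and has surjective Kodaira-Spencer maps.

Suppose that no member is stable. By Grothendieck's boundedness lemma, some irreducible component $Q$ of the relative Quot scheme surjects onto the base and has as general point a sequence
\[ 0\to F'\to F\to F''\to0 \]
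of non-zero torsion-free sheaves of equal slope. Take a point of $Q$ over $G^n$, with kernel $F'_0$. Its saturation is a summand $G^k$ with $0<k<n$, and $Z=G^k/F'_0$ has dimension at most one.

\vspace{2mm}
\noindent{\em Claim:} $Z=0$.

\vspace{2mm}
\noindent{\em Proof of the Claim:} Let $D\subset Y$ be general curve and surface sections. As $D$ avoids $Z$, semicontinuity gives $H^0(F''_D(-1))=0$, and hence $H^0(F''_Y(-1))=0$. Also $H^2(F''_Y(-1))=0$, because $F_Y(-1)$ has no cohomology. Therefore $\deg Z=\chi(F''_Y(-1))\le0$, and $Z$ has finite length. This length is $-\chi(F'(-1))$. By semistability, $H^1(F'(-1))=H^0(F''(-1))=0$ and $H^3(F'(-1))=\Hom(F',\OO(-1))^*=0$. So the length is at most zero, which proves the Claim.

\vspace{2mm}
Thus $F'$ and $F''$ are general deformations, along $Q$, of $G^k$ and $G^{n-k}$. All the groups $\Ext^2$ between $F',F,F''$ vanish by semicontinuity. Hence $\Ext^1(F,F)\to\Ext^1(F',F'')$ is onto, and its target is non-zero because $\chi(F',F'')<0$.

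On the other hand, by generic smoothness every tangent vector of the base lifts to $Q$ at a general point. This forces the same map to vanish \cite[Proposition 2.2.7]{HL}, a contradiction.
\end{proof}

\section{Indecomposable vector bundles without intermediate cohomology}

The answer takes one form for $d=4,5$ and another for $d=3$. We start with $d=4,5$. For an integer $x\ge0$ put $\alpha_e(x)=\lceil g_e(x)\rceil$, where
\begin{align*}
g_1(x)&=\tfrac12\Big((d-2)x+\sqrt{d(d-4)x^2+4x}\Big),\\
g_2(x)&=\tfrac12\Big((d-2)x-1+\sqrt{d(d-4)x^2+2(d-2)x+1}\Big).
\end{align*}
Both $g_1$ and $g_2$ are concave.

Define an increasing sequence $(f_k)_{k\in\ZZ}$ by $f_0=0$, $f_1=1$ and $f_{k+1}=(d-2)f_k-f_{k-1}$. Put $v_k=(f_k,f_{k+1})$. Two consecutive vectors $v_k$ form a basis of $\ZZ^2$, and $q(v_k)=1$. By \ref{syz} and Lemma~\ref{slopes}, $B_k(L)$ has type $v_k$ for $k\ge1$, so it is stable. The slopes $\lambda_k=-\lambda_{-k}$ increase to a fixed point $\lambda$ of $\sigma$, with $\frac1{d-1}<\lambda\le\frac12$.

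\begin{lem}\label{comb}
Let $e\in\{1,2\}$, and let $x\ge1$ and $y$ be integers. Call $0\le k_1\le\dots\le k_n$ an {\em $e$-sequence} if $k_1\le e$ and $k_{i+1}-k_i\le2$ for all $i$.

If $(x,y)=\sum v_{k_i}$ for an $e$-sequence, then $y\ge\alpha_e(x)$. Conversely, if $y\ge\alpha_e(x)$, then $(x,y)=uv_0+\sum v_{k_i}$ for some $u\ge0$ and some $e$-sequence of positive integers.
\end{lem}

\begin{proof}
Let $\ell_1=x$ and $\ell_2=(d-2)x-y$, so that $\ell_e(v_k)=f_{k+1-e}$. Then $g_e(x)$ is the larger root $y$ of $q=\ell_e$. For $k\ge l$ we have $q(v_k+v_l)-q(v_k)-q(v_l)=f_{k-l+1}-f_{k-l-1}$. So adding $v_{k_j}$ to the sum of the preceding terms raises $q$ by
\[ 1+\sum_{i<j}(f_{k_j-k_i+1}-f_{k_j-k_i-1})\ \ge\ 1+\sum_{i<j}(f_{k_j-k_i+1}-f_{k_j-k_{i+1}+1}). \]
The right side equals $f_{k_j-k_1+1}$, which is at least $\ell_e(v_{k_j})$. Hence $q(x,y)\ge\ell_e(x,y)$. Since also $2y\ge(d-2)x$, we get $y\ge g_e(x)$.

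Equality holds throughout for $P_j=v_e+v_{e+2}+\dots+v_{e+2j-2}$, $j\ge0$. So these points lie on the graph of $g_e$. Given $y\ge g_e(x)$, choose $j$ with $\ell_1(P_j)<x\le\ell_1(P_{j+1})$. By concavity, $(x,y)-P_j$ lies in the cone spanned by $v_0$ and $v_{e+2j}$. It is therefore a non-negative integer combination of $v_0,\dots,v_{e+2j}$. Adding the terms of $P_j$ gives the required expression.
\end{proof}

\begin{teo}\label{ind45}
Let $d=4$ or $5$. There is an indecomposable vector bundle $F$ of rank at least two on $V_d$, without intermediate cohomology and with $h_F=h$, if and only if $h$ is, up to a power of $t$, one of the following (all parameters are integers):
\begin{itemize}
\item[i)] $d(a+bt)$, with $a\ge1$, $b\ge0$, $a+b\ge2$ and $q(a,b)\ge-1$;
\item[ii)] $d(x+yt+zt^2)$, with $x,z\ge1$ and $y\ge\alpha_1(x)+\alpha_1(z)$;
\item[iii)] $ms_2+d(x+yt+zt^2)$, with $m\ge1$, $x,z\ge0$ and $y\ge\alpha_2(x)+\alpha_2(z)$.
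\end{itemize}
\end{teo}

\begin{proof}
Let $F$ be indecomposable and let $\mu'>\mu''$ be consecutive slopes of $F$.

\vspace{2mm}
\noindent{\em Claim:} If one of them lies in $(-\lambda,\lambda)$, then $\mu'\le\sigma^2(\mu'')$. In particular both lie in this interval.

\vspace{2mm}
\noindent{\em Proof of the Claim:} Suppose $\mu'>\sigma^2(\mu'')$. Replacing $F$ by some $\sigma^kF$, we may assume that $\lambda_{-2}\le\mu''<\lambda_{-1}$ or that $0<\mu'\le\lambda_1$. Either way $\mu'>0$ and $\mu''<-\frac1{d-1}$. Then Lemma~\ref{GM} decomposes $F$, which proves the Claim.

\vspace{2mm}
Suppose first that no slope lies in $(-\lambda,\lambda)+\ZZ$. The intervals $[k+\lambda,k+1-\lambda]$ are $\sigma$-invariant and more than $\frac1{d-1}$ apart. By Lemma~\ref{GM} all the slopes lie in one of them. By \ref{Ku} we are then in case i).

Otherwise, after a twist, all the slopes lie in $(-\lambda,\lambda)$. By Lemma~\ref{HN}, the factors of positive, zero and negative slope contribute to $h_F$ respectively
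\[ d(x+y_+t),\qquad ms_2+udt,\qquad d(y_-t+zt^2), \]
with non-negative integer parameters. A factor with slope in $[\lambda_k,\lambda_{k+1})$ contributes $nv_k+n'v_{k+1}$ to $(x,y_+)$, with $n\ge1$ and $n'\ge0$. By the Claim, the indices so obtained have gaps at most two.

If there is a factor of slope zero, the smallest index is at most two. If there is none but $z>0$, the smallest positive slope is less than $\lambda_2$, so the smallest index is at most one. The same holds for $(z,y_-)$, by passing to $F^*$.

Now Lemma~\ref{comb} gives iii) when $m\ge1$. If $m=0$ and $xz=0$, we are in case i). If $m=0$ and $x,z\ge1$, then $u=0$ or $u\ge2$. When $u\ge2$ we add one copy of $v_0$ to each side. In both cases we obtain two $1$-sequences, and ii) follows.

\vspace{4mm}
For the converse we apply Lemma~\ref{glue} to suitable bundles.

\vspace{2mm}
\noindent{\em Case i)} Theorem~\ref{stable} applies unless $d=4$ and $a=b$. There we use $a$ copies of $S_C(1)$; the pair $(S_C,S_C)$ is good by \ref{type}.

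\vspace{2mm}
\noindent{\em Case iii)} By Lemma~\ref{comb}, $h=ms_2+udt+\sum h_{B_k}$, with all $k\ne0$. The indices $k$, together with $0$, have gaps at most two. We use $T_{m,u}$ and these bundles $B_k$. Their lines are chosen one at a time, moving away from $T_{m,u}$ in both directions. By Examples~\ref{Bk} and~\ref{T}, this can be done so that all consecutive pairs are good.

\vspace{2mm}
\noindent{\em Case ii)} Now $h=udt+\sum h_{B_k}$, where the indices are non-zero, include $\pm1$ and have gaps at most two. If $u=0$, Example~\ref{Bk} suffices.

If $u\ge2$, we insert a stable bundle $U$ of type $(0,u)$. It is non-trivial on some line $L$. Otherwise its pull-back to the ruled surface over a complete curve of lines would come from that curve, contradicting $c_2(U)>0$. By (\ref{L2}) applied to $U$ and $U^*$, the pairs $(B_{-1}(L),U)$ and $(U,B_1(L))$ are good. The other lines are chosen as before.

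Let $u=1$. If the largest index $k$ is at least two, the identity
\[ v_0+v_k=v_1+v_{k-1}+(d-4)(v_1+\dots+v_{k-1}) \]
reduces us to $u=0$. The same works if the smallest index is at most $-2$. Otherwise all indices are $\pm1$. We then use $x-1$ copies of $B_1(L_0)$, the bundle $A$, and $z$ copies of $B_{-1}(L_0)$. The pairs involving $A$ are good by Example~\ref{A} and because $\chi(A,B_1(L_0))=-1$.
\end{proof}

\begin{rem}
By (\ref{ch}), the invariants in cases ii) (with $m=0$) and iii) are $r=2m+x+y+z$, $c_1=x-z$ and
\[ c_2=r+d\binom{c_1}2-m-dz,\qquad c_3=c_1c_2-2c_1-\frac d3(c_1^3-c_1). \]
\end{rem}

\vspace{4mm}
From now on $d=3$. We first fix a supply of bundles with many good pairs.

\begin{ex}\label{U}
In Example~\ref{A}, present $Y$ as the blow-up of six points of $\PP^2$. Let $L_1,L_2,L'$ be exceptional lines, and let $L_0$ come from the conic through the five points other than the image of $L'$. Then $\VV$ is the pull-back of $\OO_{\PP^2}(1)$, and $L_0$ meets $L_1$ and $L_2$. We show that $A$ contains bundles $U_2$ and $U_3$ of types $(0,2)$ and $(0,3)$.

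It is enough to find maps $A\to Q$ which are bijective on $H^0$, first with $Q=I_L(1)$ for some line $L$, and then with $Q$ an Ulrich line bundle on a hyperplane section. Indeed, in both cases $H^0_*(Q)$ is generated in degree zero and $H^1_*(Q)=0$. So the kernel is ACM, with polynomial $6t$ or $9t$. Note that $H^0(A)=H^0(\VV)^*$.

On $\PP^3$, the sheaf $\VV$ is the cokernel of a $3\times3$ matrix $N$ of linear forms, and $y\mapsto\ker N(y)$ is a birational morphism $Y\to\PP^2$. Take $y\in Y$ general and $0\ne w\in\ker N(y)$. The entries of $Nw$ vanish simultaneously only at $y$, so they are independent. Choose a line $L\subset X$ through $y$; it is not contained in $Y$. Lift the three entries to equations of $L$ in $\PP^4$.

By (\ref{defA}), this syzygy is a map $A\to\OO(1)$ carrying $H^0(A)$ bijectively to $H^0(I_L(1))$. It lands in $I_L(1)$, because $A/\OO^3$ is supported on $Y$. This gives $U_2$.

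Next let $Y'$ be a general hyperplane section and $D=Y\cap Y'$. Choose on $Y'$ a line bundle $\WW$ as in Example~\ref{A}, with $\WW_D\not\cong\VV_D$. This is possible, because replacing one of the two lines by a line disjoint from both changes $\WW_D$. By (\ref{defA}), $\Hom(A,\WW)$ is the kernel of
\[ H^0(\VV_D)\otimes H^0(\WW_D)\to H^0(\VV_D\otimes\WW_D), \]
which has dimension at least three and contains no tensor of rank one. A tensor of rank two in it gives two pencils defining the same map $D\to\PP^1$. As $\WW_D\not\cong\VV_D$, the first pencil has a base point, and this point determines the tensor up to a scalar. So a general element of the kernel has rank three. This gives $U_3$.

The bundles $U_n$ are stable, since their rank is at most three and $H^0(U_n)=H^0(U_n^*)=0$.
\end{ex}

Put $B=B_1(L_0)\cong B^*(1)$ and $A'=A^*(1)$. The bundles $A,B,A'$ have types $(1,2),(1,1),(2,1)$. We call {\em basic} the twists of $U_2,U_3,A,B,A',S_{L_1},S_{L_2}$.

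\begin{lem}\label{pairs}
Let $F$ and $G$ be basic. Then $(F,F(1))$ is good. If $0\le\mu(G)-\mu(F)<1$, then $(F,G)$ is good, except possibly when it is a twist of $(U_3,A')$.
\end{lem}

\begin{proof}
By (\ref{AR}) we have $\Ext^1(G,F(1))^*=\sHom(F,G)$. This gives the first assertion. It also gives a non-zero map $A\to B$, since $(B(-1),A)$ is good.

By stability this map has rank two, so it does not vanish on $U_2$ or $U_3$. Composing and dualizing, we obtain non-zero maps
\[ U_n\to A,\quad U_n\to B,\quad A\to B,\quad A\to A',\quad B\to A',\quad A'\to U_2(1). \]
None of them factors through a sum of line bundles, by the vanishings in \ref{type}. Hence the following pairs are good:
\[ (A,U_n(1)),\ (B,U_n(1)),\ (B,A(1)),\ (A',A(1)),\ (A',B(1)),\ (U_2,A'). \]
By (\ref{euler}), $\chi<0$ for $(U_n,A)$, $(A,B)$, $(B,A')$, $(A',U_n(1))$ and for the pairs of stable basic bundles of equal slope. For $(U_n,B)$ and $(A,A')$ we have $\chi=0$ and $\Hom\ne0$. By \ref{type}, this settles all the pairs which involve no $S_L$.

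Let $L=L_1$ or $L_2$. By (\ref{L1}), the pair $(S_L,G)$ is good for $G=U_n,U_n^*,S_{L_1},S_{L_2},A$, because $h^0(G)<\chi(G_L)$. It is good for $G=B$ by Example~\ref{Bk}.

For $G=A'$, note that $\VV_L=\OO_L$. So (\ref{defA}) gives a surjection $A'_L\to\OO_L(1)^2$ with kernel $\OO_L$. In the six-dimensional space $H^0(A')$, the three-dimensional subspace obtained by multiplying $H^0(\VV)$ by the equation of $Y$ maps to zero in $H^0(\OO_L(1)^2)=\CC^4$. So $H^0(A')\to H^0(A'_L)$ is not onto, and $(S_L,A')$ is good. The pairs $(G,S_L)$ follow by duality.
\end{proof}

\begin{Def}
Let $h_1,\dots,h_s$ be elementary polynomials. There is a {\em jump} at $j$ if $\mu(h_j)$ and $\mu(h_{j+1})$ are consecutive integers. The sequence is a {\em chain} if
\begin{itemize}
\item[i)] $0\le\mu(h_j)-\mu(h_{j+1})\le1$ for all $j$;
\item[ii)] at each jump, either $h_{j+1}=th_j$ or both terms are of the second kind.
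\end{itemize}
We abbreviate $[a,b]_i=3t^i(a+bt)$.
\end{Def}

\begin{teo}\label{ind3}
There is an indecomposable vector bundle $F$ of rank at least two on $V_3$, without intermediate cohomology and with $h_F=h$, if and only if $h$ is the sum of a non-empty chain.
\end{teo}

\begin{proof}
Let $F$ be indecomposable, and let $E_1,\dots,E_s$ be the factors of $F_\Gamma$. Since $\sigma^2(\mu)=\mu+1$, Lemma~\ref{GM} gives $\mu_j-\mu_{j+1}\le1$.

When $\mu_j\in\ZZ$, put $\bar E_j=E_j(-\mu_j)$. Call $j$ {\em critical} if $\mu_j$ and $\mu_{j+1}$ are consecutive integers. In that case let $\Sigma_j$ be the set of Jordan-H\"older factors common to $\bar E_j$ and $\bar E_{j+1}$. It is not empty. Indeed, the sequence of Lemma~\ref{GM} does not split, so (\ref{AR}) gives a non-zero map $F'(-1)\to F''$. On $\Gamma$ this induces a non-zero map $\bar E_j\to\bar E_{j+1}$.

\vspace{2mm}
\noindent{\em Claim:} Suppose that $j-1$ and $j$ are critical, that $\Sigma_{j-1}=\Sigma_j=\{W\}$, and that $W$ has multiplicity one in $\bar E_j$. Then $\bar E_j=W$.

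\vspace{2mm}
\noindent{\em Proof of the Claim:} We may assume $\mu_j=0$. Applying Lemma~\ref{GM} twice, we filter $F$ with reduced factors $F',G,F''$, where $G_\Gamma=E_j$. By (\ref{AR}), $\Ext^1(F'',F')=0$. As $F$ is indecomposable, the pairs $(G,F')$ and $(F'',G)$ must then be good. So there are non-zero maps $\varphi:F'(-1)\to G$ and $\psi:G\to F''(1)$.

On $\Gamma$ both images are isomorphic to $W$, so $E_j=\mathrm{im}\,\varphi_\Gamma\oplus\ker\psi_\Gamma$. Let $G_1$ be the saturation of $\mathrm{im}\,\varphi$, and let $G_2=\ker\psi$. The map $G_1\oplus G_2\to G$ of reflexive sheaves is an isomorphism in codimension one, hence an isomorphism.

Since $W$ is not a factor of $(G_2)_\Gamma$, formula (\ref{AR}) gives $\Ext^1(G_2,F')=\Ext^1(F'',G_2)=0$. So $G_2$ is a summand of $F$, and $G_2=0$. This proves the Claim.

\vspace{2mm}
Write each $h_{E_j}$ as a group of elementary terms, as in Lemma~\ref{HN}, and list the groups in order. The jumps occur at the critical indices. We arrange the terms inside each group as follows.

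If $\OO\in\Sigma_j$, we put terms of the second kind on both sides of the jump. When this is needed at both ends of a group, we first absorb the monomials of that group into its terms of the second kind.

If $\OO\notin\Sigma_j$, we put on each side the monomial of some member of $\Sigma_j$. By the Claim, the requirements at the two ends of a group can be met together.

The only remaining defects are jumps $[\rho,0]_i,[\rho',0]_{i+1}$ with $\rho\ne\rho'$. At such a jump both groups contain monomials of both ranks. In particular neither of the two terms is adjacent to another jump. We replace the pair by
\[ \begin{array}{ll}
[\rho-1,0]_i,\ [1,1]_i,\ [\rho'-1,0]_{i+1}&\text{if }\rho,\rho'\ge3,\\[1mm]
{[2,1]_i},\ [\rho'-1,0]_{i+1}&\text{if }\rho=2,\\[1mm]
{[\rho-1,0]_i},\ [1,2]_i&\text{if }\rho'=2.
\end{array} \]
Each group involved contains a monomial of rank at least three, and such a monomial never disappears. So every slope which occurred before still occurs, and the result is a chain with sum $h_F$.

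\vspace{4mm}
Conversely, let $h$ be the sum of a chain. Among the chains with sum $h$, take one with the largest number of terms. It has the following three properties, since in each case the stated replacement would give a longer chain.

\vspace{2mm}
\noindent{\em a) No jump involves monomials of rank $\rho\ge3$.} Otherwise replace a maximal run $[\rho,0]_i,[\rho,0]_{i+1},\dots,[\rho,0]_k$, with $k>i$, by
\[ [\rho-1,0]_i,\ [1,\rho-1]_i,\ \dots,\ [1,\rho-1]_{k-2},\ [1,1]_{k-1},\ [\rho-1,0]_k . \]

\noindent{\em b) All terms of the first kind have rank at most three.} A term $[2,2]_i$ splits into two copies of $[1,1]_i$. A term $[a,b]_i$ with $a\ge3$ and $a+b\ge4$ splits into $[2,0]_i$ and $[a-2,b]_i$. We insert these according to their slopes; if $b>0$ we put $[2,0]_i$ last among the terms of its slope, and if $b=0$ we leave both in place. By a), no jump is created or altered. The case $b\ge3$ is symmetric.

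\vspace{2mm}
\noindent{\em c) The terms $[2,1]_i,[3,0]_{i+1}$ are never consecutive.} Otherwise replace them by $[2,0]_i,[2,0]_{i+1},[2,0]_{i+1}$, again with $[2,0]_i$ last among the terms of its slope. The only possible new jump is between $[2,0]_i$ and $[2,0]_{i+1}$.

\vspace{2mm}
Now, for each slope carrying terms of the second kind, add up all the terms from the first of these to the last. The sum has the form $t^i(ms_2+3ut)$. We represent it by a twist of $T_{m,u}$, built from $L_1$ and $L_2$ in either order. We choose the orders successively, so that each of these bundles starts with the line with which the preceding one ends.

By b), every other term is represented by a twist of $U_2,U_3,A,B$ or $A'$. All consecutive pairs are good, by c), Lemma~\ref{pairs} and Example~\ref{T}. Moreover $\Hom(S_L,U_n)=\Hom(U_n,S_L)=0$, so there are no non-zero maps between $T_{m,u}$ and $U_n$. Lemma~\ref{glue} therefore gives an indecomposable ACM bundle with polynomial $h$.
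\end{proof}

\begin{rem}
For a given $h$, the criterion of Theorem~\ref{ind3} is a finite check. For instance, $3(1+2t+\dots+2t^{n-1}+t^n)$ is the sum of the chain $[1,1]_0,\dots,[1,1]_{n-1}$. So on the cubic the polynomial of an indecomposable bundle can have arbitrarily many terms, whereas on $V_4$ and $V_5$ it has at most three.
\end{rem}

\begin{rem}
A single elementary polynomial is a chain. Hence \ref{Ku} and Theorems~\ref{ind45} and~\ref{ind3} answer the question of \cite[Remark 4.8]{AC}. For $r\ge2$ and $0<c_1\le r$, an indecomposable bundle of type $(c_1,r-c_1)$ always exists on $V_3$ and $V_4$. On $V_5$ it exists if and only if $5c_1(r-c_1)\le r^2+1$. By Theorem~\ref{ind45}, the Chern classes and the rank of an indecomposable ACM bundle on $V_5$ determine its Hilbert function, so every such bundle with the invariants (\ref{AC}) is of this type.
\end{rem}

\begin{thebibliography}{LLPZ}

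\bibitem[AC]{AC} E. Arrondo, L. Costa, {\em Vector bundles on Fano 3-folds without intermediate cohomology}, Comm. Algebra 28 (2000).

\bibitem[At]{At} M. F. Atiyah, {\em Vector bundles over an elliptic curve}, Proc. London Math. Soc. 7 (1957).

\bibitem[BO]{BO} A. Bondal, D. Orlov, {\em Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem[Bu]{Bu} R.-O. Buchweitz, {\em Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, AMS, 2021.

\bibitem[CH]{CH} M. Casanellas, R. Hartshorne, {\em Stable Ulrich bundles}, arXiv:1102.0878.

\bibitem[CKL]{CKL} Y. Cho, Y. Kim, K.-S. Lee, {\em Ulrich bundles on intersections of two 4-dimensional quadrics}, arXiv:1704.03352.

\bibitem[CFK]{CFK} C. Ciliberto, F. Flamini, A. L. Knutsen, {\em Ulrich bundles on Del Pezzo threefolds}, arXiv:2205.13193.

\bibitem[Ei]{Ei} D. Eisenbud, {\em Homological algebra on a complete intersection, with an application to group representations}, Trans. AMS 260 (1980).

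\bibitem[Fa]{Fa} D. Faenzi, {\em Bundles over the Fano threefold $V_5$}, arXiv:math/0407293.

\bibitem[FP]{FP} D. Faenzi, J. Pons-Llopis, {\em The Cohen-Macaulay representation type of arithmetically Cohen-Macaulay varieties}, arXiv:1504.03819.

\bibitem[Ho]{Ho} G. Horrocks, {\em Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. 14 (1964).

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, {\em The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Kac]{Kac} V. Kac, {\em Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980).

\bibitem[Kah]{Kah} C. Kahn, {\em Reflexive modules on minimally elliptic singularities}, Math. Ann. 285 (1989).

\bibitem[Kn]{Kn} H. Kn\"orrer, {\em Cohen-Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987).

\bibitem[LMS]{LMS} M. Lahoz, E. Macr\`{\i}, P. Stellari, {\em ACM bundles on cubic threefolds}, arXiv:1502.02257.

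\bibitem[LP]{LP} K.-S. Lee, K.-D. Park, {\em Moduli spaces of Ulrich bundles on the Fano 3-fold $V_5$}, J. Algebra 574 (2021).

\bibitem[LLPZ]{LLPZ} C. Li, Y. Lin, L. Pertusi, X. Zhao, {\em Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds}, arXiv:2406.09124.

\bibitem[Or]{Or} D. Orlov, {\em Exceptional set of vector bundles on the variety $V_5$}, Moscow Univ. Math. Bull. 46 (1991).

\bibitem[Pa]{Pa} A. Pavlov, {\em Betti numbers of MCM modules over the cone of an elliptic normal curve}, arXiv:1601.06462.

\end{thebibliography}

\end{document}
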